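\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{mydef}{Definition}
\newtheorem{mylem}{Lemma}
\newtheorem{mythm}{Theorem}
\DeclareMathOperator{\Inj}{Inj}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\done}{\begin{flushright}$\Box$\end{flushright}}
\title{Rational exponents for counting an arbitrary graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\paragraph*{Abstract\\}

For a graph $H$ and a family of graphs $\F$, let $ex(n,H,\F)$ be the largest number of copies of $H$ in an $n$-vertex graph with no subgraph in $\F$. We show that for every $H$, and every rational $r$ between the independence number $\alpha(H)$ and the number of vertices $|H|$, some finite family $\F$ has $ex(n,H,\F)=\Theta(n^r)$. For general $H$ this was known only for $r\geq |H|-1$. No longer interval can be guaranteed in terms of $\alpha(H)$ and $|H|$. The result extends to uniform hypergraphs.

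\section{Introduction}

\paragraph{Definitions:}

For a graph $G$, we write $|G|$ for its number of vertices, $e(G)$ for its number of edges and $\alpha(G)$ for the size of its largest independent set. A set $U$ of vertices induces a subgraph $G[U]$, which has $e(U)$ edges.

An \emph{embedding} of $H$ in $G$ is an injective map from $V(H)$ to $V(G)$ that sends edges to edges, and $\Inj(H,G)$ is the set of all embeddings. The number of copies of $H$ in $G$ differs from $|\Inj(H,G)|$ by a factor that depends only on $H$.

A graph is \emph{$\F$-free} if no member of $\F$ embeds in it. The \emph{generalized Tur\'an number} $ex(n,H,\F)$ is the largest number of copies of $H$ in an $\F$-free graph on $n$ vertices. A number $r$ is \emph{realizable} for $H$ if $ex(n,H,\F)=\Theta(n^r)$ for some finite family $\F$. We use the same terms for $k$-uniform hypergraphs, which we call \emph{$k$-hypergraphs}.\\

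When $H$ is a single edge, this is the classical Tur\'an problem. In 2015, Bukh and Conlon \cite{BukhConlon} proved that every rational in $[1,2]$ is realizable for an edge. In 2016, Fitch \cite{Fitch} proved that every rational in $[1,k]$ is realizable for a $k$-uniform edge, strengthening a theorem of Frankl \cite{Frankl}.

The systematic study of other graphs $H$ began with Alon and Shikhelman \cite{AlonShikhelman}. In 2024, English, Halfpap and Krueger \cite{EHK} took up the problem of finding the realizable rationals of a given graph. They showed that all rationals in $[1,t]$ are realizable for $K_t$. They also dealt with the star $K_{1,t}$, whose non-integer realizable rationals are those in $(t,t+1)$.

In 2025, English and Spiro \cite{EnglishSpiro} obtained the first result for arbitrary graphs: if $H$ has maximum degree $\Delta\geq1$, then every rational in $[\,|H|-e(H)/(2\Delta^2),\,|H|\,]$ is realizable. They also proved that a tree other than $K_2$ with $\ell$ leaves has no non-integer realizable exponent in $[0,\ell]$. Van der Beek and Bishnoi \cite{BeekBishnoi} then realized every rational in $[\,|H|-1,|H|\,]$ for every $H$ with at least one edge. As far as we know, these are the best general results.

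In 2026, the theorem of Bukh and Conlon was strengthened so that only one graph is forbidden (see \cite{AdamczewskiBloom} and \cite{CJJ}). Liu and Dai \cite{LiuDai} studied the corresponding question for hypergraphs. Hou and Yang \cite{HouYang} wrote every rational $r\geq1$ as the exponent of $ex(n,H,\{F\})$ for some pair $H,F$, where $H$ depends on $r$.\\

This leaves the question of how far below $|H|$ the interval of realizable rationals must extend. For cliques it goes down to $1$, while for stars it stops at $|H|-1$. In both cases the endpoint is the independence number. We show that this endpoint is always reached.

\begin{mythm}\label{main}
For every graph $H$, every rational $r$ with $\alpha(H)\leq r\leq |H|$ is realizable for $H$.
\end{mythm}

We deduce this from a more precise statement, in which one family serves all graphs of a given size at once. For $0\leq\gamma\leq1$, set
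\[\varphi_\gamma(H)=\max_{U\subseteq V(H)}\big(|U|-\gamma\, e(U)\big).\]

\begin{mythm}\label{exact}
For every positive integer $v$ and every rational $0<\gamma\leq 1$, there is a finite family of graphs $\F$ such that $ex(n,H,\F)=\Theta(n^{\varphi_\gamma(H)})$ whenever $1\leq |H|\leq v$.
\end{mythm}

Observation: Theorem \ref{exact} implies Theorem \ref{main}. The function $\gamma\mapsto\varphi_\gamma(H)$ is continuous, and $\varphi_0(H)=|H|$. Also $\varphi_1(H)=\alpha(H)$, since any set $U$ can be made independent by removing at most $e(U)$ vertices. So $r=\alpha(H)$ is realized by $\gamma=1$, and $r=|H|$ is realized by the empty family. A rational $r$ strictly between them equals $|U|-\gamma\,e(U)=\varphi_\gamma(H)$ for some $0<\gamma<1$ and some $U$. As $r>\alpha(H)$, we have $e(U)>0$, so $\gamma=(|U|-r)/e(U)$ is rational.\\

Section 2 defines the family $\F$ and builds a rooted tree that we need later.

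Section 3 proves the lower bound in Theorem \ref{exact}. It uses the random algebraic method of Bukh \cite{Bukh}, in the form found in \cite{BukhConlon} and \cite{Fitch}. We then add a few vertices joined to everything, a standard device when disjoint copies of a graph are forbidden (see \cite{GMV}).

Section 4 proves the upper bound. The plan is the one Fitch \cite{Fitch} used for hypergraphs, following \cite{BukhConlon}: find many copies of a hypertree whose roots are evenly spaced, and average over the positions of the roots. Our hyperedges are copies of the graph being counted; such gluings also appear in \cite{EHK} and \cite{EnglishSpiro}. What allows us to reach $\alpha(H)$ is an induction that deletes edges of $H$ as well as vertices. It lets us fix all but two adjacent vertices of $H$, and grow the whole hypertree inside one bipartite graph whose two sides carry different weights.

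Section 5 shows that the endpoint $\alpha(H)$ cannot be lowered in general. Here $P_6$ is the path on six vertices.

\begin{mythm}\label{gaps}
In each of the following cases, no number in the given interval is realizable for $H$. Each interval ends at $\alpha(H)$.
\begin{enumerate}
\item[(i)] $H$ is $K_{v-\alpha+1}$ together with $\alpha-1$ isolated vertices, where $1\leq\alpha<v$, and the interval is $(\alpha-1,\alpha)$.
\item[(ii)] $H=K_{s,t}$ with $1\leq s<t$, and the interval is $(s,t)$.
\item[(iii)] $H=P_6$, and the interval is $(8/3,3)$.
\end{enumerate}
\end{mythm}

Part (i) covers every possible pair $(\alpha(H),|H|)$ for a graph with an edge. Part (iii) shows that a tree can have a gap above its number of leaves.

Section 6 passes to hypergraphs. The \emph{shadow} $\partial H$ of a $k$-hypergraph $H$ is the graph on $V(H)$ in which two vertices are adjacent when some edge of $H$ contains both.

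\begin{mythm}\label{hyper}
For every $k\geq2$ and every $k$-hypergraph $H$, every rational in $[\,\alpha(\partial H),|H|\,]$ is realizable for $H$. If $|H|\geq2$ and $\partial H$ is complete, then the realizable rationals for $H$ are exactly $0$ and those in $[1,|H|]$.
\end{mythm}

The second statement contains the theorems of \cite{Fitch} and \cite{EHK} on edges and cliques. It also covers all complete hypergraphs and all Steiner triple systems.

\paragraph{Notation:\\}

Probability and expectation are written $\mathbb{P}$ and $\mathbb{E}$.

Given graphs $S$ and $G$ and a partition of $V(G)$ into classes $V_x$, $x\in V(S)$, an embedding of a subgraph of $S$ is \emph{partite} if it sends each of its vertices $x$ into $V_x$. By taking a random partition, we can always arrange that at least $|S|^{-|S|}|\Inj(S,G)|$ embeddings of $S$ are partite.

\subsection*{Algebraic Geometry}

We need two facts about polynomials over the finite field $\Fq$.

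\begin{mydef}
A \emph{variety defined over $\Fq$} is the set of common zeros in $\overline{\Fq}^{\,t}$ of finitely many polynomials with coefficients in $\Fq$. It has \emph{complexity at most $M$} if $t$, the number of polynomials and their degrees can all be taken to be at most $M$. For such a variety $W$ we write $W(\Fq)=W\cap\Fq^t$.
\end{mydef}

The first fact was derived by Bukh and Conlon from the Lang--Weil bound \cite{LangWeil}.

\begin{mylem}[\cite{BukhConlon}]\label{dichotomy}
For every $M$ there is a positive integer $c$ such that the following holds for all sufficiently large prime powers $q$. If $W,D\subseteq\overline{\Fq}^{\,t}$ are varieties of complexity at most $M$ defined over $\Fq$, then $|W(\Fq)\setminus D(\Fq)|$ is either at most $c$ or at least $q/2$.
\end{mylem}

\begin{mylem}\label{independent}
Let $f$ be a uniformly random polynomial over $\Fq$ in $t$ variables of degree at most $d$. Its values at any $j\leq d+1$ distinct points $z_1,\dots,z_j\in\Fq^t$ are independent and uniform.
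\end{mylem}

\paragraph*{Proof:} Evaluation at these points is a linear map to $\Fq^j$, so it suffices to show that it is onto. Fix $i$. For each $i'\neq i$, choose an affine function that is $0$ at $z_{i'}$ and $1$ at $z_i$. Their product has degree at most $d$ and evaluates to the $i$th unit vector.
\done

\section{The set of graphs}

Throughout Sections 2 to 4, we fix $v$ and $\gamma=a/b$, where $a$ and $b$ are integers with $1\leq a\leq b$. We write $\varphi$ for $\varphi_\gamma$ and put
\[m=v+2b.\]

\begin{mydef}
A \emph{rooted graph} is a graph $F$ together with an independent set $R\neq V(F)$, whose elements are the \emph{roots}. For a set $Y$ of non-roots, $\epsilon_F(Y)$ is the number of edges with at least one end in $Y$. The rooted graph is \emph{rigid} if $a\,\epsilon_F(Y)\geq b|Y|$ for every such $Y$.
\end{mydef}

Rigidity plays the part that balancedness plays in \cite{BukhConlon} and \cite{Fitch}. The next definition involves a positive integer $p$, which will be chosen in Section 3 in terms of $a$, $b$ and $v$.

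\begin{mydef}
A graph $G$ is \emph{sparse} if no rigid rooted graph on at most $m$ vertices has $p+1$ distinct embeddings in $G$ that agree on the roots.
\end{mydef}

Subgraphs of a sparse graph are sparse. If $G$ is not sparse, then the union of the $p+1$ offending images is a non-sparse subgraph on at most $(p+1)m$ vertices. So if $\mathcal{B}$ is the finite family of non-sparse graphs on at most $(p+1)m$ vertices, then a graph is sparse exactly when it is $\mathcal{B}$-free.

\begin{mydef}
$\F$ is the finite family of all vertex-disjoint unions of $v$ members of $\mathcal{B}$, with repetitions allowed.
\end{mydef}

\subsection{A tree that is balanced with weights}

The following is a weighted version of the tree of Bukh and Conlon. It will supply the rigid graphs used in Section 4.

\begin{mylem}\label{tree}
Let $w_0,w_1$ be integers with $a<w_0,w_1\leq b$. There is a rooted tree $T$ with at least one root and at most $2b$ edges, whose vertices have types $0$ and $1$, such that the following hold. Here $w(Y)$ is the total weight of $Y$ when each vertex of type $i$ has weight $w_i$.
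\begin{enumerate}
\item[(1)] Adjacent vertices have different types.
\item[(2)] $a\,\epsilon_T(Y)\geq w(Y)$ for every set $Y$ of non-roots.
\item[(3)] $a\,e(T)=w(Y)$ when $Y$ is the set of all non-roots.
\end{enumerate}
\end{mylem}

\paragraph*{Proof:} Take vertices $y_1,y_2,\dots$ of alternating types, and let $\sigma_j=w(\{y_1,\dots,y_j\})$, with $\sigma_0=0$. Let $L$ be the least positive integer for which $a$ divides $\sigma_L$. Since $\sigma_{2a}=a(w_0+w_1)$, we have $L\leq2a$ and $\sigma_L/a\leq 2b$. The non-roots of $T$ are $y_1,\dots,y_L$.

We divide $[0,\sigma_L]$ in two ways. The first is into the intervals $I_j=[\sigma_{j-1},\sigma_j]$, one for each non-root. The second is into $\sigma_L/a$ consecutive intervals of length $a$, each of which will give one edge. Let $J$ be one of the latter. Every $I_j$ is longer than $J$, so there are two possibilities.
\begin{itemize}
\item The interior of $J$ contains exactly one point $\sigma_j$. Then $J$ gives the edge $y_jy_{j+1}$.
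\item $J$ lies inside one $I_j$. Then $J$ gives an edge from $y_j$ to a new root of the opposite type.
\end{itemize}
By the minimality of $L$, each of $\sigma_1,\dots,\sigma_{L-1}$ is interior to exactly one $J$. So $T$ is the path $y_1\dots y_L$ with pendant roots attached. The interval $[0,a]$ gives a root, and $T$ has $\sigma_L/a\leq 2b$ edges. This proves (1) and (3).

For (2), note that the intervals $J$ whose edges meet $Y$ cover all the intervals $I_j$ with $y_j\in Y$. Comparing lengths gives $a\,\epsilon_T(Y)\geq w(Y)$.
\done

\section{The lower bound}

Let $1\leq |H|\leq v$, and choose $U\subseteq V(H)$ with $|U|-\gamma\,e(U)=\varphi(H)$. A single vertex shows that $\varphi(H)\geq1$, so $U$ is not empty. We first build a sparse graph with many copies of $H[U]$.

Put $s=b(m+v)+1$ and $d=sm^2$, and let $q$ be a large prime. Implied constants in this section depend only on $a$, $b$ and $v$.

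The random graph $X$ has vertex set $U\times\Fq^b$. For each edge $uu'$ of $H[U]$, taken with a fixed order of its ends, choose $a$ polynomials over $\Fq$ in $2b$ variables of degree at most $d$. All these choices are uniform and independent. We join $(u,x)$ to $(u',x')$ when all $a$ polynomials belonging to $uu'$ vanish at $(x,x')$. There are no other edges. By Lemma \ref{independent}, any $t\leq d$ distinct pairs of vertices are all edges of $X$ with probability either $q^{-at}$ or $0$.

\paragraph{Probability that $X$ is sparse\\}

Fix a rigid rooted graph $F$ on at most $m$ vertices, with root set $R$, and an injection $\rho:R\to V(X)$. Let $\mathcal{C}$ be the set of embeddings of $F$ in $X$ that extend $\rho$.

\begin{mylem}\label{moment}
$\mathbb{E}(|\mathcal{C}|^s)=O(1)$.
\end{mylem}

\paragraph*{Proof:} The expectation is the sum, over all $s$-tuples $(g_1,\dots,g_s)$ of injections $V(F)\to V(X)$ extending $\rho$, of the probability that every $g_i$ is an embedding. Fix such a tuple. Suppose that its images contain $h$ vertices outside $\rho(R)$ in total, and that it requires $t$ distinct pairs to be edges. Then $h\leq sm$ and $t\leq sm^2=d$.

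Let $Y_i$ be the set of non-roots $y$ such that $g_i(y)$ is not in the image of any of $g_1,\dots,g_{i-1}$. The edges meeting $Y_i$ are sent by $g_i$ to distinct pairs, and none of these pairs was required by an earlier map. By rigidity,
\[at\geq\sum_{i=1}^s a\,\epsilon_F(Y_i)\geq\sum_{i=1}^s b|Y_i|=bh.\]
So the tuple contributes at most $q^{-bh}$. For each $h$, there are at most $(vq^b)^hh^{sm}=O(q^{bh})$ tuples, and the lemma follows.
\done

\begin{mylem}\label{choosep}
There is a positive integer $p$, depending only on $a$, $b$ and $v$, such that for large $q$ and any choice of the polynomials, either $|\mathcal{C}|\leq p$ or $|\mathcal{C}|\geq q/2$.
\end{mylem}

\paragraph*{Proof:} An element of $\mathcal{C}$ sends each non-root $y$ to a vertex $(\tau(y),x_y)$. Split $\mathcal{C}$ into at most $v^m$ classes according to the map $\tau$, and consider a non-empty class.

Each edge of $F$ imposes $a$ polynomial equations of degree at most $d$ on the vectors $x_y$. Together these define a variety $W$. Injectivity says that the tuple $(x_y)$ avoids a union $D$ of at most $m^2$ affine subspaces, each cut out by at most $b$ linear equations. This union is a variety too, defined by the products that take one equation from each subspace.

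Both varieties are defined over $\Fq$, and their complexity is bounded in terms of $a$, $b$ and $v$. The class is in bijection with $W(\Fq)\setminus D(\Fq)$. By Lemma \ref{dichotomy}, its size is at most a constant $c$ or at least $q/2$. We take $p=cv^m$.
\done

This is the value of $p$ used in Section 2. By Lemmas \ref{moment} and \ref{choosep} and Markov's inequality,
\[\mathbb{P}(|\mathcal{C}|>p)\leq\mathbb{P}(|\mathcal{C}|\geq q/2)\leq\frac{\mathbb{E}(|\mathcal{C}|^s)}{(q/2)^s}=O(q^{-s}).\]
There are $O(q^{bm})$ choices for $F$, $R$ and $\rho$. Hence
\[\mathbb{P}(X\text{ is not sparse})=O(q^{bm-s})=O(q^{-bv-1}).\]

\paragraph{Number of copies of $H$\\}

Let $Q$ count the embeddings of $H[U]$ in $X$ that send each $u$ into $\{u\}\times\Fq^b$. Then $\mathbb{E}(Q)=q^{b|U|-a\,e(U)}=q^{b\varphi(H)}$, and we always have $Q\leq q^{bv}$. The non-sparse outcomes therefore contribute only $O(1/q)$ to $\mathbb{E}(Q)$. So for large $q$, some sparse outcome $X$ has $Q\geq q^{b\varphi(H)}/2$.

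Form $G$ by adding $|H|-|U|\leq v-1$ new vertices to this $X$, each joined to all other vertices. Every embedding counted by $Q$ extends to an embedding of $H$ in $G$. Among any $v$ vertex-disjoint subgraphs of $G$, one avoids the new vertices. That subgraph lies in $X$, so it is not in $\mathcal{B}$. Thus $G$ is $\F$-free.

Given a large $n$, Bertrand's postulate provides a prime $q$ with $n\leq q^b=O(n)$. Then $n\leq|G|=O(n)$. A random set of $n$ vertices of $G$ contains each copy of $H$ with probability $\Omega(1)$, and it induces an $\F$-free graph. Therefore $ex(n,H,\F)=\Omega(n^{\varphi(H)})$.
\done

\section{The upper bound}

The main step is to count subgraphs of sparse graphs.

\begin{mylem}\label{counting}
For every graph $S$ with $|S|\leq v$, there is a constant $C_S$ such that $|\Inj(S,G)|\leq C_S\,n^{\varphi(S)}$ for every $n\geq 1$ and every sparse graph $G$ with at most $n$ vertices.
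\end{mylem}

\paragraph{Proof by induction\\}

We use induction on $|S|+e(S)$. If $S$ has no edges, then $\varphi(S)=|S|$ and the bound is trivial.

Suppose next that some vertex $u$ of $S$ has $a\deg(u)\geq b$. The star with $\deg(u)$ leaves, rooted at its leaves, is then rigid. So each embedding of $S-u$ in $G$ extends to $S$ in at most $p$ ways. Since $\varphi(S-u)\leq\varphi(S)$, the induction hypothesis gives the bound.

We may now assume that $S$ has an edge $u_0u_1$, and that $a\deg(u)<b$ for every vertex $u$. In any subgraph $S'$ of $S$, adding a vertex to a set $U$ then increases $|U|-\gamma\,e(U)$. Hence $\varphi(S')=|S'|-\gamma\,e(S')$. Put
\[\lambda=n^{1/b},\qquad \delta=b|S|-a\,e(S),\qquad w_i=b-a(\deg(u_i)-1)\quad(i=0,1).\]
Then $n^{\varphi(S)}=\lambda^\delta$ and $a<w_i\leq b$.

Choose a partition $(V_x)_{x\in V(S)}$ of $V(G)$ for which at least $|S|^{-|S|}|\Inj(S,G)|$ embeddings of $S$ are partite. For a subgraph $S'$ of $S$, let $N(S')$ be its number of partite embeddings. Let $S^*$ be $S$ with the edge $u_0u_1$ removed and all vertices kept. The induction hypothesis gives a constant $C$ such that
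\begin{equation}\label{smaller}
N(S-u_0)\leq C\lambda^{\delta-w_0+a},\qquad N(S-u_1)\leq C\lambda^{\delta-w_1+a},\qquad N(S^*)\leq C\lambda^{\delta+a}.
\end{equation}
It remains to show that $N(S)=O(\lambda^\delta)$.

\paragraph{Passing to a bipartite graph\\}

Let $B=V(S)\setminus\{u_0,u_1\}$, and let $g$ be a partite embedding of $S[B]$. (If $B$ is empty, there is exactly one such $g$.) For $i=0,1$, let $P_i=P_i(g)$ be the set of vertices in $V_{u_i}$ that are adjacent to $g(x)$ for every neighbour $x\in B$ of $u_i$. Let $\Gamma_g$ be the bipartite graph formed by the edges of $G$ between $P_0$ and $P_1$. Summing over all $g$, we have
\begin{equation}\label{sums}
\begin{aligned}
\sum_g e(\Gamma_g)&=N(S), &\qquad \sum_g|P_0||P_1|&=N(S^*),\\
\sum_g|P_1|&=N(S-u_0), & \sum_g|P_0|&=N(S-u_1).
\end{aligned}
\end{equation}
Set $K=2p+4b$, and for each $g$ define
\[t_i=K\big(\lambda^{w_i-a}+\lambda^{-a}|P_i|\big)\qquad(i=0,1).\]
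We claim that every $g$ satisfies
\begin{equation}\label{link}
e(\Gamma_g)\leq |P_1|\,t_0+|P_0|\,t_1.
\end{equation}
This will complete the induction, because (\ref{smaller}), (\ref{sums}) and (\ref{link}) give
\[N(S)\leq K\Big(\lambda^{w_0-a}N(S-u_0)+\lambda^{w_1-a}N(S-u_1)+2\lambda^{-a}N(S^*)\Big)\leq 4KC\lambda^\delta.\]

\paragraph{Counting copies of the tree\\}

Suppose that (\ref{link}) fails for some $g$. Repeatedly delete from $\Gamma_g$ any vertex of $P_1$ with fewer than $t_0$ remaining neighbours, and any vertex of $P_0$ with fewer than $t_1$ remaining neighbours. The values $t_0,t_1$ stay fixed during this process, and the sets $P_0,P_1$ keep their original meaning. At most $|P_1|t_0+|P_0|t_1$ edges are lost. So we are left with a graph $\Gamma'$ that has an edge, and in which every vertex of $P_{1-i}$ has at least $t_i$ neighbours in $P_i$.

Let $T$ be the tree given by Lemma \ref{tree} for $w_0$ and $w_1$, and let $Y_0$ be its set of non-roots. We count embeddings of $T$ in $\Gamma'$ that send vertices of type $i$ into $P_i$.

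Choose a root $z_0$ of $T$, and fix its image to be any vertex of $\Gamma'$ on the correct side. Embed the other $e(T)$ vertices one at a time, so that each is adjacent to an earlier one. At most $2b$ vertices have been used at any step, and $t_i\geq K\geq4b$. So a vertex of type $i$ has at least $t_i-2b\geq t_i/2$ possible images. We bound this number from below in two different ways:
\[\frac{t_i}{2}\geq\frac K2\,\lambda^{w_i-a}\quad\text{for a non-root},\qquad\qquad \frac{t_i}{2}\geq\frac K2\,\lambda^{-a}|P_i|\quad\text{for a root}.\]
Writing $i(z)$ for the type of $z$, the number of embeddings is therefore at least
\[\Big(\frac K2\Big)^{e(T)}\lambda^{w(Y_0)-a\,e(T)}\prod_{\text{roots }z\neq z_0}|P_{i(z)}|.\]
By Lemma \ref{tree}(3), the exponent of $\lambda$ is zero. The final product is an upper bound for the number of ways to place the roots other than $z_0$. Hence at least $K/2>p$ of the embeddings agree on all the roots of $T$.

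\paragraph{Finding a rigid graph\\}

Define a rooted graph $F$ as follows. Start from the disjoint union of $T$ and the set $B$, and join each non-root of type $i$ to the $\deg(u_i)-1$ neighbours of $u_i$ in $B$. The roots of $F$ are the roots of $T$ and the vertices of $B$. They form an independent set, and $|F|\leq(2b+1)+(v-2)\leq m$.

For any $Y\subseteq Y_0$, the identity $a(\deg(u_i)-1)=b-w_i$ and Lemma \ref{tree}(2) give
\[a\,\epsilon_F(Y)=a\,\epsilon_T(Y)+b|Y|-w(Y)\geq b|Y|.\]
So $F$ is rigid.

Each of our embeddings of $T$ combines with $g$ to give an embedding of $F$ in $G$. Indeed, the edges to $B$ are present by the definition of $P_0$ and $P_1$, and these two sets are disjoint from $g(B)$. We thus have more than $p$ distinct embeddings of $F$ that agree on the roots, although $G$ is sparse. This contradiction proves (\ref{link}), and with it Lemma \ref{counting}.
\done

\paragraph{From sparse graphs to $\F$-free graphs\\}

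Let $G$ be an $\F$-free graph on $n$ vertices. Take a maximal collection of vertex-disjoint subgraphs of $G$ that belong to $\mathcal{B}$. It has fewer than $v$ members, so the set $Z$ of vertices it covers has size at most $v(p+1)m$. By maximality, $G-Z$ is sparse.

We sort the embeddings of $H$ by the set $U$ of vertices that they send outside $Z$. Since $\varphi(H[U])\leq\varphi(H)$, Lemma \ref{counting} gives
\[|\Inj(H,G)|\leq\sum_{U\subseteq V(H)}(|Z|+1)^{|H|-|U|}\,|\Inj(H[U],G-Z)|=O(n^{\varphi(H)}).\]
Together with Section 3, this proves Theorem \ref{exact}, and hence Theorem \ref{main}.
\done

\section{The case where $r<\alpha(H)$}

In this section $\F$ is an arbitrary family. The gaps in Theorem \ref{gaps} come from duplicating parts of $H$, as in the work of English and Spiro \cite{EnglishSpiro} on trees.

\begin{mydef}
Let $A_1,\dots,A_j$ be disjoint non-empty sets of vertices of $H$, with no edges between different sets. The \emph{flower} $H_t(A_1;\dots;A_j)$ is obtained by replacing each $H[A_i]$ with $t$ disjoint copies, each joined to the vertices outside $A_1\cup\dots\cup A_j$ in the same way as the original.
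\end{mydef}

\begin{mylem}\label{flower}
Either $ex(n,H,\F)=\Omega(n^j)$, or there is a $t$ such that no $\F$-free graph contains $H_t(A_1;\dots;A_j)$.
\end{mylem}

\paragraph*{Proof:} If the second alternative fails, then all these flowers are $\F$-free. The flower with $t=\lfloor n/|H|\rfloor$ has at most $n$ vertices and admits $t^j$ embeddings of $H$. It is contained in an $n$-vertex subgraph of a larger flower, and this subgraph is $\F$-free.
\done

The next lemma is the sunflower argument of \cite{Fitch}.

\begin{mylem}\label{sunflower}
For every graph or $k$-hypergraph $H$, the function $ex(n,H,\F)$ is either $O(1)$ or $\Omega(n)$.
\end{mylem}

\paragraph*{Proof:} For $j=1$, the definition of a flower and Lemma \ref{flower} apply to hypergraphs as well: we duplicate $A_1$ together with the edges that meet it. Suppose that $ex(n,H,\F)$ is not $\Omega(n)$. Then there is a $t\geq2$ such that no $\F$-free $G$ contains $H_t(A)$ for any non-empty $A$.

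Fix a partition of $V(G)$ for which a constant proportion of the embeddings of $H$ are partite. The Erd\H{o}s--Rado lemma \cite{ErdosRado} says that among more than $h!\,(t-1)^h$ distinct sets of size $h$, there are $t$ whose pairwise inters are all equal. Any $t$ images of partite embeddings with this property give a copy of some $H_t(A)$. So there are at most $|H|!\,(t-1)^{|H|}$ partite embeddings.
\done

\paragraph*{Proof of Theorem \ref{gaps}:} For (i), placing the isolated vertices shows that $ex(n,H,\F)$ has the same order as $n^{\alpha-1}ex(n,K_{v-\alpha+1},\F)$. By Lemma \ref{sunflower}, this is $O(n^{\alpha-1})$ or $\Omega(n^\alpha)$.

For (ii), apply Lemma \ref{flower} to the $t$ singletons on the larger side of $K_{s,t}$. Either $ex(n,H,\F)=\Omega(n^t)$, or any $s$ vertices of an $\F$-free graph have $O(1)$ common neighbours. In the second case $ex(n,H,\F)=O(n^s)$.

For (iii), write $P_6=x_1x_2\dots x_6$, and suppose that $ex(n,P_6,\F)$ is not $\Omega(n^3)$. We will show that it is $O(n^{8/3})$. By Lemma \ref{flower}, there is a $t$ such that an $\F$-free graph $G$ contains none of
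\[H_t(x_1;x_3x_4;x_6),\qquad H_t(x_1;x_3;x_5),\qquad H_t(x_1;x_3;x_6),\qquad H_t(x_1;x_3;x_5x_6),\]
where $H=P_6$ and set braces are omitted. The first of these is contained in the union of $2t$ internally disjoint paths of length $3$ with the same ends. So $G$ has no such system of paths. Faudree and Simonovits \cite{FaudreeSimonovits} proved that, for fixed $t$, this forces $e(G)=O(n^{4/3})$.

Call a pair of vertices of $G$ \emph{rich} if it has at least $4t$ common neighbours. We count the paths $z_1z_2\dots z_6$ in $G$ in two groups.

First suppose that neither $\{z_2,z_4\}$ nor $\{z_3,z_5\}$ is rich. Fix $z_2$ and $z_5$. Every vertex lies in fewer than $8t$ of the possible pairs $(z_3,z_4)$, and there are no $2t$ disjoint such pairs. So there are at most $32t^2$ of them. The path is therefore determined up to $O(1)$ choices by its first and last edges, and this group contains $O(e(G)^2)=O(n^{8/3})$ paths.

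For the second group we may assume, by reversing the path, that $\{z_2,z_4\}$ is rich. We use the following fact:
\begin{center}
if $\{y,z\}$ is rich, then at most $4t^2$ paths of length $2$ start at $z$ and avoid $y$.
\end{center}
Otherwise there would be $t$ such paths that share their middle vertex, or share their last vertex, or are disjoint apart from $z$. These paths miss at least $2t$ common neighbours of $y$ and $z$. Taking $y$ as $x_2$ and $z$ as $x_4$, and using those common neighbours as the copies of $x_1$ and $x_3$, we would obtain one of the last three flowers.

Now fix $z_4$, and count the pairs $(z_2,z_3)$. If $z_4$ is in only one rich pair, there are at most $\deg(z_4)$ of them. If it forms rich pairs with two vertices $y$ and $y'$, then all but at most two of the paths of length $2$ from $z_4$ avoid $y$ or avoid $y'$, so there are at most $8t^2+2$. Hence there are $O(e(G)+n)=O(n^{4/3})$ triples $(z_2,z_3,z_4)$. Each leaves at most $n$ choices for $z_1$ and at most $4t^2$ for $(z_5,z_6)$. This group therefore contains $O(n^{7/3})$ paths.
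\done

\section{The case of hypergraphs}

We lift families from graphs to hypergraphs by means of the shadow.

\begin{mylem}\label{shadow}
Let $H$ be a $k$-hypergraph. Every exponent that is realizable for the graph $\partial H$ is realizable for $H$.
\end{mylem}

\paragraph*{Proof:} Given a finite family of graphs $\F$, let $\F'$ consist of all $k$-hypergraphs $Y$ such that, for some $F\in\F$, we have $|Y|\leq|F|+k\,e(F)$ and $\partial Y$ contains $F$. This family is finite. A $k$-hypergraph $X$ is $\F'$-free exactly when $\partial X$ is $\F$-free, since each edge of a copy of $F$ in $\partial X$ is witnessed by one edge of $X$.

If $X$ is $\F'$-free, then every embedding of $H$ in $X$ is an embedding of $\partial H$ in the $\F$-free graph $\partial X$. Conversely, let $G$ be an $\F$-free graph, and let $X$ be the $k$-hypergraph of its $k$-cliques. Then $\partial X\subseteq G$, so $X$ is $\F'$-free, and every embedding of $\partial H$ in $G$ is an embedding of $H$ in $X$. So $ex(n,H,\F')$ and $ex(n,\partial H,\F)$ have the same order.
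\done

\paragraph*{Proof of Theorem \ref{hyper}:} The first statement follows from Theorem \ref{main} and Lemma \ref{shadow}. If $\partial H$ is complete, it gives every rational in $[1,|H|]$. Exponents that are negative or exceed $|H|$ are plainly impossible, and Lemma \ref{sunflower} excludes $(0,1)$.

To realize $0$, forbid every union of two copies of $H$ with different vertex sets. This leaves $O(1)$ copies of $H$. One copy together with isolated vertices is still allowed, because $H$ itself has no isolated vertex.
\done

\paragraph*{Remarks:\\}

\subparagraph*{Trees in which every non-leaf is adjacent to a leaf:} Let $H$ be such a tree, with at least three vertices and $\ell$ leaves. Then $\alpha(H)=\ell$. Combining Theorem \ref{main} with the theorem of English and Spiro on trees, the non-integer rationals realizable for $H$ are exactly those in $(\ell,|H|)$.

\subparagraph*{The case $\gamma=1/b$ needs only one forbidden graph:} When $a=1$, the tree of Lemma \ref{tree} has a single non-root. Every rigid graph used in Section 4 then has one non-root, of degree at least $b$, so Lemma \ref{counting} holds for all $K_{b,p+1}$-free graphs. The sparse graph of Section 3 is also $K_{b,p+1}$-free. Hence in Theorem \ref{exact} we may forbid just the disjoint union of $v$ copies of $K_{b,p+1}$.

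\subparagraph*{What is not determined here:} We do not describe the realizable exponents below $\alpha(H)$ for every graph $H$. We also do not know whether a single forbidden graph suffices for all the exponents in Theorem \ref{main}.

\end{document}
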